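# Nonlocal Symmetries, Conservation Laws and the Universal Covering of Nonlinear Fourth Order Wave and Nerve Membrane Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_{tt}=(\Phi(u)u_x)_x+h_1u_{xxxx}+h_2u_{xxtt}$ with $h_1\neq0$ and arbitrary analytic $\Phi$. Apart from the linear and classical Boussinesq equations, every member of this class has a universal finite-dimensional covering. It consists of six explicit potentials, or seven for one quintic equation, and every nonlocal variable is a function on it. Every symmetry, of any order and with any finite number of nonlocal variables, is a Lie point symmetry. There are exactly four local conservation laws, and every matrix Lax pair is gauge equivalent to a triangular one. The results apply to the Heimburg–Jackson nerve membrane equation and its improved form.

## 1 Introduction

Longitudinal waves in dispersive elastic media are often modelled by
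$$u_{tt}=(\Phi(u)u_x)_x+h_1u_{xxxx}+h_2u_{xxtt}. \tag{1}$$
For $\Phi=pu^2+qu+r$ this describes density pulses in nerve membranes. The model with $h_2=0$ is due to Heimburg and Jackson [2], and the inertial term was added by Engelbrecht, Tamm and Peets [3].

Raza, Mahomed, Zaman and Kara [1] classified the Lie point symmetries of (1) and found its multipliers of the form $\mathcal M(x,t,u)$. The point symmetries for $h_2=0$ go back to Gandarias and Bruzón [4], and low-order conservation laws of double dispersion equations appear in [5]. Boussinesq-type equations with infinite hierarchies of local symmetries or conservation laws were studied in [6, 7]. These works leave open whether (1) has a Lax pair, or symmetries and conservation laws involving further nonlocal variables.

Such questions belong to the theory of prolongation structures and coverings [8, 9]. Coverings and Lax pairs of arbitrary order have been studied for scalar evolution equations by Igonin and Manno [10, 11]. All potential conservation laws of diffusion–convection equations were found by Popovych and Ivanova [12]. We know of no such classification for (1).

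Here we classify all finite-dimensional coverings of (1), and all symmetries in them, under the following assumption.

**(H)** $h_1\neq0$, the function $\Phi$ is analytic and nonconstant, and $\Phi''\not\equiv0$ if $h_2=0$.

Among the analytic equations with $h_1\ne0$, this excludes only the linear ones and the classical Boussinesq equation. Both exclusions are necessary, since those equations are integrable [13].

The proof combines formal diagonalisation, as in [7], with the resonance idea of Zakharov and Schulman [14] and its symbolic form [6]. The new step is to carry out the resonance argument about an arbitrary solution, for functions of unspecified nonlocal variables. The detailed derivations are in the Appendix.

## 2 General Classification of Local and Nonlocal Symmetries

A *covering* of (1) is a compatible system
$$y_x=X,\qquad y_t=T,\qquad y=(y^1,\dots,y^N), \tag{2}$$
where $X,T$ are analytic functions of $x,t,y$ and finitely many derivatives of $u$. Potential systems and Lax pairs at a fixed spectral value are examples. Functions on the covering are functions of the same kind. Subscripts $x,t$ denote the total derivatives $D_x,D_t$.

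We work locally over $\mathbb C$ and shrink the domain when needed, so all statements hold near generic points. A function annihilated by $D_x$ and $D_t$ is a *first integral*. First integrals are the constants of integration of (2), and we treat them as constants.

Let $f'=\Phi$ and $F'=f$. The potentials $z,z_x,z_t,z_{xt}$ defined by
$$z_{xx}=u,\qquad z_{tt}=f(u)+h_1u_{xx}+h_2u_{tt} \tag{3}$$
can be adjoined to any covering. The linearization of (3), as an equation for $z$, is
$$\ell=D_t^2-\Phi D_x^2-h_1D_x^4-h_2D_x^2D_t^2 .$$
Its adjoint $\ell^*$ is the linearization of (1), and $\ell^*D_x^2=D_x^2\ell$. By a *symmetry* of (1) we mean any function $\varphi$ on a covering with $\ell^*\varphi=0$, also called a shadow. This includes all generalized, potential and nonlocal symmetries.

**Theorem 1.** *Assume (H). On any covering, every symmetry of (1) is a constant linear combination of $u_t$, $u_x$ and, only when $h_2=0$ and $2\Phi=(Au+B)\Phi'$ for some numbers $A,B$,*
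$$\varphi_3=2tu_t+xu_x+Au+B .$$
*On any covering of (3), every solution of $\ell\psi=0$ is a constant linear combination of $1,x,t,xt,z_t,z_x$ and, in the same special case,*
$$\psi_3=2tz_t+xz_x+(A-2)z+\tfrac12Bx^2+\tfrac12\big[(Au+B)\Phi-(A+2)f\big]t^2 ,$$
*where the bracket is a constant.*

The proof occupies Sections 7.1–7.4. The classification has three cases.

| Case | Full symmetry algebra |
|---|---|
| $h_2=0$, $\Phi=c(u-u_0)^m$, $m\ne0,1$ | $\partial_t,\ \partial_x,\ 2t\partial_t+x\partial_x-\frac2m(u-u_0)\partial_u$ |
| $h_2=0$, $\Phi=ce^{mu}$, $m\neq0$ | $\partial_t,\ \partial_x,\ 2t\partial_t+x\partial_x-\frac2m\partial_u$ |
| All other equations satisfying (H) | $\partial_t,\ \partial_x$ |

## 3 Multipliers and Corresponding Conservation Laws

**Theorem 2.** *Assume (H), and put $G=f+h_1u_{xx}+h_2u_{tt}$. Every local conservation law of (1), of any order, is equivalent to a linear combination of*
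$$D_t(\psi u_t-\psi_tu)+D_x(\psi_xG-\psi G_x)=0,\qquad \psi\in\{1,x,t,xt\}.$$

**Proof:** Equation (1) can be solved for $u_{xxxx}$. Hence its conservation laws are determined up to equivalence by their multipliers, and these satisfy $\ell\psi=0$ [15, §§4.3, 5.3]. Apply Theorem 1 to (3) itself. The variables $z,z_x,z_t$ are independent of the derivatives of $u$. So the only solutions free of them are combinations of $1,x,t,xt$. ∎

The classical energy and momentum laws are nonlocal in $u$. They define potentials by $Y_{i,x}=\rho_i$ and $Y_{i,t}=J_i$, where
$$\rho_1=\tfrac12z_{xt}^2+\tfrac12h_2u_t^2-\tfrac12h_1u_x^2+F,\qquad J_1=z_{xt}z_{tt}-h_1u_xu_t,$$
$$\rho_2=uz_{xt}+h_2u_xu_t,\qquad J_2=uz_{tt}+\tfrac12z_{xt}^2+\tfrac12h_2u_t^2-\tfrac12h_1u_x^2-F .$$

We call the case $h_2=0$, $\Phi=c(u-u_0)^4$ *critical*. It corresponds to $A=\frac12$. In this case shift $u$ so that $u_0=0$, and take $f=cu^5/5$, $F=cu^6/30$. Since $uf=6F$, there is a third potential $Y_3$, with
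$$\rho_3=2t\rho_1+x\rho_2-\tfrac12z_xz_{xt},\qquad J_3=2tJ_1+xJ_2-\tfrac12z_xz_{tt}-\tfrac12h_1uu_x .$$

## 4 Universal Covering and Lax Pairs

Let $\mathcal U$ be the covering with nonlocal variables $z,z_x,z_t,z_{xt},Y_1,Y_2$, together with $Y_3$ in the critical case.

**Theorem 3.** *Assume (H).*

*(a) The only first integrals on $\mathcal U$ are numbers.*

*(b) Every finite-dimensional covering of $\mathcal U$ is trivial: its nonlocal variables can be replaced by first integrals.*

*In particular, in any system (2) each $y^a$ is a function of $x$, $t$, derivatives of $u$, the six (or seven) potentials of $\mathcal U$, and constants of integration.*

The proof is in Section 7.5. A conservation law on a covering defines a larger covering, so Theorem 3 also accounts for all nonlocal conservation laws.

**Theorem 4.** *Assume (H). Let $\Psi_x=U_1\Psi$, $\Psi_t=U_2\Psi$ be compatible on (1), where $U_1,U_2$ are square matrices of any size depending on $x,t$ and finitely many derivatives of $u$. Then a gauge transformation depending on such variables makes both matrices upper triangular.*

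**Proof:** For $\psi=c_0+c_1x+c_2t+c_3xt$, the shift $z\mapsto z+\varepsilon\psi$ lifts to the vector field
$$\psi\partial_z+\psi_x\partial_{z_x}+\psi_t\partial_{z_t}+c_3\big(\partial_{z_{xt}}+z_t\partial_{Y_1}+z_x\partial_{Y_2}\big)+\big[\tfrac12(3c_3t-c_1)z_t+c_3(xz_x-\tfrac32z)\big]\partial_{Y_3}.$$
The last term is omitted outside the critical case. These fields and the $\partial_{Y_i}$ commute with $D_x,D_t$ and span the fibres of $\mathcal U$. Their brackets are numerical combinations of the central fields $\partial_{Y_i}$, so they form a nilpotent Lie algebra $\mathfrak n$.

By Theorem 3(b), the linear system has an invertible solution $\Psi$ on $\mathcal U$. For $Z\in\mathfrak n$, the matrix $\Psi^{-1}Z\Psi$ is a first integral, hence numerical. These matrices form a representation of $\mathfrak n$. By Lie's theorem they are all upper triangular after $\Psi$ is multiplied on the right by a numerical matrix.

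Let $S$ be $\Psi$ with the potentials frozen at fixed values. Then $S$ is local and $S^{-1}\Psi$ is upper triangular. So $S$ is the required gauge. ∎

## 5 The Nerve Equation

Consider the nerve membrane equation with its usual signs,
$$u_{tt}=\big((pu^2+qu+r)u_x\big)_x-h_1u_{xxxx}+h_2u_{xxtt},\qquad h_1\neq0,\quad (p,q)\ne(0,0).$$
Assumption (H) fails only for $p=h_2=0$, and the critical case never occurs. Theorems 1–4 therefore give the following.

**Corollary.** *The nerve equation has a Lax pair that cannot be triangularized if and only if $p=h_2=0$. In all other cases it has exactly four local conservation laws and a six-dimensional universal covering. Its symmetries are then the translations, together with $2t\partial_t+x\partial_x-(u+\frac q{2p})\partial_u$ exactly when $h_2=0$ and $q^2=4pr$.*

The Lax pair for $p=h_2=0$ is that of the Boussinesq equation [13]. The corollary also shows that the third generator listed in [1] for $h_2=0$ requires $q^2=4pr$.

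## 6 Conclusions

Under (H), the point symmetries and the four elementary multipliers remain complete at all differential orders. No finite-dimensional covering adds a symmetry, and all such coverings reduce to six or seven quadratures. The case $h_1=0$ is not treated, because the resonances used below degenerate there.

## 7 Appendix

### 7.1 Symbols of nonlocal functions

Scaling $x$ and $t$ leaves two cases.

- **Case I** ($h_2=0$): $\ell=D_t^2-D_x^4-VD_x^2$, with $V=\Phi$ and $V''\not\equiv0$.
- **Case II** ($h_2\neq0$): $\ell=(1-D_x^2)(D_t^2-D_x^2)-VD_x^2$, with $V=\Phi-1$.

We may assume that $V'$ vanishes nowhere, and that $V''$ vanishes nowhere or identically.

Fix a covering of (3), and let $\mathcal A$ be its ring of functions. Since $h_1\ne0$, its coordinates are $x,t,y$ and the derivatives $z_{x^it^j}$ with $i\le3$. Let $d$ be the differential at fixed $x,t$. It commutes with $D_x$ and $D_t$. Let $\Omega$ be the $\mathcal A$-module generated by the $da$, and $\Omega_0$ the submodule generated by the $dz_{x^it^j}$.

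Let $\mathcal R=\mathcal A((D_t^{-1}))[D_x]$ be the ring of operators that are pseudo-differential in $t$ and differential in $x$. Each element of $\mathcal S=\mathcal R/\mathcal R\ell$ has a unique representative of degree at most 3 in $D_x$.

Give $D_x$ weight 1 and $D_t$ weight $s$, where $s=2$ in Case I and $s=1$ in Case II. In principal symbols we replace $D_x,D_t$ by $k,\omega$. The principal symbol of $\ell$ is
$$\ell_0=\omega^2-k^4\quad\text{(I)},\qquad \ell_0=k^2(k^2-\omega^2)\quad\text{(II)}.$$

**Lemma 1.** *There is a unique $\mathcal A$-linear map $\sigma:\Omega\to\mathcal S$ that commutes with $D_x,D_t$ and has $\sigma(dz)=1$. It is injective on $\Omega_0$.*

**Proof:** We must put $\sigma(dz_{x^it^j})=D_x^iD_t^j$, which is injective on $\Omega_0$. The matrix operator $D_t-T_y$ is invertible, so $D_t\sigma(dy)=\sigma(dT)$ determines $\sigma(dy)$. Now $\sigma$ commutes with $D_t$.

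The defect $E=D_x\sigma-\sigma D_x$ is $\mathcal A$-linear, commutes with $D_t$ and vanishes on $\Omega_0$. Hence $(D_t-T_y)E(dy)=0$, and $E=0$. ∎

The next lemma adapts an argument from control theory [16].

**Lemma 2.** *The module $K=\ker\sigma$ is spanned by differentials of first integrals.*

**Proof:** Work over the fraction field of $\mathcal A$. By Lemma 1, $K$ has a finite basis $\eta^i$ and is stable under $D_x,D_t$. On $\Omega/K\subset\mathcal S$ the operator $D_t$ raises the weight. So $\Omega/K$ has no nonzero finite-dimensional $D_t$-stable subspace.

Differentiating $D_t\eta^i=\sum a^i_j\eta^j$ shows that the $d\eta^i$ span a $D_t$-stable subspace of $\Lambda^2(\Omega/K)$. Their contractions with all covectors span a finite-dimensional $D_t$-stable subspace of $\Omega/K$, which must be zero. Thus $d\eta^i\equiv0$ modulo $K$.

By the Frobenius theorem, $K$ has a basis $da^i$. Then $a^i_x$ and $a^i_t$ are functions of $x,t,a$. This compatible system has a complete set of first integrals. ∎

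Put $\mathcal C=\{a\in\mathcal A:\sigma(da)=0\}$. By Lemma 2, it consists of the functions of $x$, $t$ and first integrals. Since $D_t$ is invertible on $\mathcal S$, $a_t\in\mathcal C$ implies $a\in\mathcal C$.

### 7.2 Second variation and resonances

For $\epsilon=\pm1$, the equation $R_t+R^2=\Lambda$ determines recursively a series $R_\epsilon\in\mathcal A((D_x^{-1}))$:
$$\text{(I)}\quad \Lambda=D_x^4+VD_x^2,\qquad R_\epsilon=\epsilon\big(D_x^2+\tfrac12V-\tfrac12V_xD_x^{-1}+\cdots\big);$$
$$\text{(II)}\quad \Lambda=D_x^2+(1-D_x^2)^{-1}VD_x^2,\qquad R_\epsilon=\epsilon D_x+O(D_x^{-1}).$$
The free module $\mathcal A((D_x^{-1}))\theta_\epsilon$ with $D_t\theta_\epsilon=R_\epsilon\theta_\epsilon$ is an $\mathcal R$-module, and $\ell\theta_\epsilon=0$. We call $\theta_\epsilon$ a *mode*.

Take two modes $\theta_1,\theta_2$ with signs $\epsilon_1,\epsilon_2$, and put $\delta_ia=\sigma(da)\theta_i$. Write $k_1^ik_2^j$ for the product $D_x^i\theta_1\cdot D_x^j\theta_2$, and set
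$$\omega_i=\epsilon_ik_i^s,\qquad k=k_1+k_2,\qquad \omega=\omega_1+\omega_2,\qquad \Theta=\delta_1u\,\delta_2u=k_1^2k_2^2 .$$
Unless stated otherwise, $\epsilon_1=\epsilon_2$ in Case I, and $\epsilon_1=1$, $\epsilon_2=-1$ in Case II. Then $\omega\ne0$ on the line $k=0$ away from the origin.

Let $\mathcal H$ consist of formal sums of homogeneous elements of $\mathcal A[k_1^{\pm1},k_2^{\pm1},\omega^{-1}]$ with degrees bounded above. The Leibniz rule for products of modes extends to $\mathcal H$ as
$$D_xv=v_x+kv,\qquad D_tv=v_t+\sum_{i=1,2}\sum_{j\ge0}\frac1{j!}\,\partial_{k_i}^jv\cdot\partial_x^jR_{\epsilon_i}(k_i).$$
Here $v_x$, $v_t$ and $\partial_x$ are total derivatives of the coefficients. The two operators commute and have principal symbols $k$ and $\omega$. So $D_t$ is invertible and $\mathcal H$ is an $\mathcal R$-module.

Adjoin a generator $\zeta$ with the single relation $\ell\zeta=V'\Theta$, and call the resulting $\mathcal R$-module $\mathcal H'$. Each of its elements is uniquely $E\zeta+v$ with $\deg_{D_x}E\le3$ and $v\in\mathcal H$.

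**Lemma 3.** *There is a map $W:\mathcal A\to\mathcal H'$ that commutes with $D_x,D_t$, has $W(x)=W(t)=0$ and $W(z)=\zeta$, and satisfies*
$$W\big(\phi(a^1,\dots,a^m)\big)=\sum\phi_iW(a^i)+\sum\phi_{ij}\,\delta_1a^i\,\delta_2a^j .$$
*It has the form $W(a)=\sigma(da)\zeta+w(a)$ with $w(a)\in\mathcal H$, and it vanishes on $\mathcal C$.*

**Proof:** Put $W(z_{x^it^j})=D_x^iD_t^j\zeta$ for $i\le3$. The condition $D_tW(y)=W(T)$ prescribes $(D_t-T_y)W(y)$, so it determines $W(y)$. The displayed rule then defines $W$.

The defects $D_tW-WD_t$ and $D_xW-WD_x$ obey the ordinary chain rule. The first vanishes on the coordinates, hence identically. The second therefore commutes with $D_t$. It vanishes on $z,z_x,z_{xx}$ by definition, on $z_{xxx}$ because $\ell\zeta=V'\Theta$, and then on $y$ as in Lemma 1.

Modulo $\mathcal H$, the map $W$ equals $\sigma\circ d$ by the uniqueness in Lemma 1. Finally, $D_tW(I)=0$ gives $W(I)=0$ for each first integral $I$. ∎

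In particular, $w$ vanishes on the coordinates $z_{x^it^j}$, and $w(\phi(u))=\phi''\Theta$.

For $\psi\in\mathcal A$ write $\varphi=\psi_{xx}$ and $L=\sigma(d\psi)$. The *weight* of $\psi$ is that of $L$. If it is at most $n$, let $L_n(k,\omega)$ denote the part of weight $n$. Applying $\sigma\circ d$ to $\ell\psi$ gives
$$\ell L=L'\ell+V'\varphi D_x^2+\sigma(d\,\ell\psi). \tag{4}$$
Here $L'-L$ is the quotient of $[\ell,L]$ by $\ell$, so it has weight at most $n-1$.

**Lemma 4.** *Let $\psi$ have weight at most $n\ge0$, and let $w(\ell\psi)=\nu\Theta$ with $\nu\in\mathcal A$. Then*
$$V'\big[L_n(k_1,\omega_1)+L_n(k_2,\omega_2)-L_n(k,\omega)\big],$$
*with $V''\varphi+\nu$ added if $n=0$, is divisible by $\ell_0(k,\omega)$.*

**Proof:** By (4), the $\mathcal H$-component of $W(\ell\psi)$ gives
$$\ell\,w(\psi)=V'(\delta_1u\,\delta_2\varphi+\delta_1\varphi\,\delta_2u)-L'(V'\Theta)+(V''\varphi+\nu)\Theta . \tag{5}$$
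The right side has weight at most $n+4$. Its part of that weight is $\Theta$ times the stated expression. The principal symbol of the left side is a multiple of $\ell_0(k,\omega)$. ∎

**Lemma 5.** *(a) If $a_x\in\mathcal C$, then $a\in\mathcal C$.*

*(b) Let $C$ be a differential operator in $D_t$ with coefficients in $\mathcal C$ and leading coefficient $c\neq0$. In Case II assume also $c_{xx}=4c$. Then $C(V)\notin D_x\mathcal A+\mathcal C$.*

**Proof:** Suppose $a_x-C(V)\in\mathcal C$, with $C=0$ for part (a). Let $E=\sigma(da)$. Comparing the two components of $D_xW(a)=C(V'D_x^2\zeta+V''\Theta)$ gives
$$D_xE=b\,\ell+CV'D_x^2,\qquad D_xw(a)=(CV''-bV')\Theta,$$
for some $b\in\mathcal A((D_t^{-1}))$.

If the operator $CV''-bV'$ were nonzero, the last right side would have a principal symbol $g\,\omega^jk_1^2k_2^2$ with $0\ne g\in\mathcal A$. This is not divisible by $k$. Hence $b=C\circ(V''/V')$. For $C=0$ we get $D_xE=0$ in $\mathcal R$, so $E=0$, proving (a).

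For (b), apply the map $\sum E_jD_x^j\mapsto\sum(-\partial_x)^jE_j$, which annihilates $D_x\mathcal R$. We obtain
$$\text{(I)}\quad bD_t^2-b_{xxxx}-(bV)_{xx}+(CV')_{xx}=0,$$
$$\text{(II)}\quad (b-b_{xx})D_t^2+b_{xxxx}-(b+bV)_{xx}+(CV')_{xx}=0 .$$
In Case I the highest term gives $cV''=0$, a contradiction.

In Case II with $V''=0$ we have $b=0$, and so $c_{xx}=0$. In Case II with $V''\ne0$, the function $b_0=cV''/V'$ satisfies $b_{0,xx}=b_0$. Part (a), with integrating factors $e^{\pm x}$, gives $b_0\in\mathcal C$. Then $V''/V'$ is a number and $c_{xx}=c$. Both outcomes contradict $c_{xx}=4c$. ∎

### 7.3 Proof of Theorem 1 for $h_2=0$

It suffices to solve $\ell\psi=0$. Indeed, given a symmetry $\varphi$, we can adjoin $\psi,\psi_x,\psi_t,\psi_{xt}$ through
$$\psi_{xx}=\varphi,\qquad \psi_{tt}=\Phi\varphi+h_1\varphi_{xx}+h_2\varphi_{tt}.$$
The constants in the resulting expression for $\varphi$ can be read off from $\sigma(d\varphi)$, so they do not involve the added variables. This reduction also applies in Section 7.4.

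**Step 1: the weight is at most 2.** Let $\psi$ have weight at most $n$, with $n\ge2$. Write $L\theta_\epsilon=L^\epsilon\theta_\epsilon$, where $L^\epsilon=\sum_{j\le n}a_j^\epsilon D_x^j$. The two coefficients $a_n^\pm$ determine $L_n$. We omit $\epsilon$ when it is fixed.

Put $Z=L^\epsilon_t+[L^\epsilon,R]$. Applying (4) to $\theta_\epsilon$ gives $Z_t+RZ+ZR=V'\varphi D_x^2$. So $Z$ has order at most 0. Its coefficients of $D_x^{n+1},D_x^n,D_x^{n-1}$ give
$$a_{n,x}=0,\qquad 2a_{n-1,x}=\epsilon a_{n,t},\qquad 2a_{n-2,x}=\epsilon a_{n-1,t}+\tfrac n2a_nV_x . \tag{6}$$
By Lemma 5(a), the functions $a_n$, $a_{n-1}$ and $a_{n-2}-\frac n4a_nV$ lie in $\mathcal C$.

If $n\ge3$, the coefficient of $D_x^{n-2}$ gives
$$\epsilon a_{n-2,t}+\tfrac{n-1}2a_{n-1}V_x\in D_x\mathcal A .$$
By (6), this means $na_nV_t+a_{n,t}V\in D_x\mathcal A+\mathcal C$. Lemma 5(b) forces $a_n=0$ for both signs. So we may take $n=2$.

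**Step 2: the resonance.** For two modes of sign $\epsilon$,
$$\ell_0(k,\omega)=-4k_1k_2(k_1^2+k_1k_2+k_2^2).$$
This vanishes at $k_2=\kappa k_1$, where $\kappa=e^{2\pi i/3}$. There $\omega=-\epsilon k^2\neq0$. For $n\geq1$, Lemma 4 thus reads
$$a_n^\epsilon(1+\kappa^n)=a_n^{-\epsilon}(1+\kappa)^n .$$
For $n=2$ this gives $a_2^\epsilon=\epsilon\tau$, where $\tau\in\mathcal C$ and $\tau_x=0$.

The function $\psi-\tau z_t$ has weight at most 1. Also $\ell(\tau z_t)=2\tau_tz_{tt}+\tau_{tt}z_t$ is annihilated by $w$. Lemma 4 with $n=1$ gives $a_1^+=a_1^-=:\xi$. By (6), $2\xi_x=\tau_t$.

Now $\psi_0=\psi-\tau z_t-\xi z_x$ has weight at most 0. Its coefficients of order zero are $b^\epsilon=a_0^\epsilon-\frac12\epsilon\tau V\in\mathcal C$, and $2b^\epsilon_x=\epsilon\xi_t$ by (6). Using $z_{xxxx}=z_{tt}-f$, we find
$$\ell\psi_0=-\tau_t(2f-uV)-2\xi_tz_{xt}-\tau_{tt}z_t-\xi_{tt}z_x . \tag{7}$$
Hence $w(\ell\psi_0)=\tau_tuV''\Theta$. Lemma 4 with $n=0$ gives, for both signs,
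$$V'(2b^\epsilon-b^{-\epsilon})+V''(\psi_{0,xx}+\tau_tu)=0 .$$
Therefore $b^+=b^-=:b$. It follows that $b_x=\xi_t=0$ and $\tau_{tt}=2\xi_{xt}=0$.

**Step 3: the point symmetries.** The last display shows that $\psi_{0,xx}$ is a function of $u$ and elements of $\mathcal C$. Comparing symbols shows that its $u$-derivative is $b$. Hence $(\psi_0-bz)_{xx}\in\mathcal C$, and Lemma 5(a) gives $\psi_0=bz+\gamma$ with $\gamma\in\mathcal C$.

Substitute this into (7). The coefficient of $z_t$ gives $b_t=0$, and what remains is
$$(b+2\tau_t)f-\big((b+\tau_t)u+\gamma_{xx}\big)V+\gamma_{tt}-\gamma_{xxxx}=0 .$$
Differentiating in $u$ gives
$$\tau_tV=\big((b+\tau_t)u+\gamma_{xx}\big)V' .$$
If the constant $\tau_t$ is nonzero, then $V/V'$ is affine in $u$. This is the special case of Theorem 1. There $\ell\psi_3=0$ by direct substitution, and subtracting $\frac12\tau_t\psi_3$ makes $\tau_t=0$.

When $\tau_t=0$, we get $b=\gamma_{xx}=\gamma_{tt}=0$, and $\tau,\xi$ are constants. ∎

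### 7.4 Proof of Theorem 1 for $h_2\neq0$

Let $\ell\psi=0$.

**Step 1: high frequency in $t$.** In the larger ring $\hat{\mathcal R}=\mathcal A[D_x]((D_t^{-1}))$, the operators $D_t\pm D_x$ are invertible. Let $\vartheta$ generate $\hat{\mathcal R}/\hat{\mathcal R}\ell$. Then
$$(1-D_x^2)\vartheta=Q\vartheta,\qquad Q=(D_t^2-D_x^2)^{-1}VD_x^2=D_t^{-2}VD_x^2+O(D_t^{-4}).$$
By successive division, $L\vartheta=M\vartheta$ for a unique series
$$M=\sum_{j\le n}(\alpha_j+\beta_jD_x)D_t^j .$$
In this step $n\ge1$ is any upper bound for the order of $M$.

Equation (4) gives $[D_x^2+Q,M]\vartheta=O(D_t^{-2})$. In particular $[D_x^2,M]\vartheta=O(D_t^{n-2})$. Expanding, and using $D_x^2\vartheta=(1-Q)\vartheta$, we get
$$\sum_j\big[(\alpha_{j,xx}+2\beta_{j,x})+(2\alpha_{j,x}+\beta_{j,xx})D_x\big]D_t^j
=2\sum_j\beta_{j,x}D_t^{j-2}V-[D_t^{-2}V,M]+O\big(D_t^{\max(n-4,-2)}\big). \tag{8}$$

Suppose the coefficient of $D_t^j$ on the right is a function $g$. Then
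$$2\alpha_{j,x}=-\beta_{j,xx},\qquad \beta_{j,xxx}-4\beta_{j,x}=-2g .$$
Consequently $g$ and $e^{2x}g$ lie in $D_x\mathcal A$. If $g=0$, then $\alpha_j,\beta_j\in\mathcal C$ by Lemma 5(a). This applies to $j=n$ and $j=n-1$.

For $j=n-2$ we have $g=2\beta_{n,x}V+\beta_nV_x$. From $g\in D_x\mathcal A$ we get $\beta_{n,x}V\in D_x\mathcal A$, so $\beta_{n,x}=0$ by Lemma 5(b). From $e^{2x}g\in D_x\mathcal A$ we then get $e^{2x}\beta_nV\in D_x\mathcal A$. Hence $\beta_n=0$ and $\alpha_{n,x}=0$.

If $n\ge2$, the coefficient for $j=n-3$ is
$$g=n\alpha_nV_t+2(\alpha_{n,t}+\beta_{n-1,x})V+\beta_{n-1}V_x .$$
So $ne^{2x}\alpha_nV_t+c'V\in D_x\mathcal A$ for some $c'\in\mathcal C$. Lemma 5(b) gives $\alpha_n=0$.

We can therefore take $n=1$. Then $g=0$ for $j=1,0,-1$, and
$$\alpha_j=0\ \ (j\ge2),\quad \beta_j=0\ \ (j\ge1),\quad \alpha_1,\alpha_0,\alpha_{-1},\beta_0\in\mathcal C,\quad \alpha_{1,x}=0,\quad \beta_{0,xxx}=4\beta_{0,x}. \tag{9}$$

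**Step 2: reduction to weight 0.** Now let $\psi$ have weight at most $n\geq0$, and write
$$L_n=\sum_{i=0}^3c_ik^i\omega^{n-i},\qquad a_\pm=\sum_{i=0}^3(\pm1)^ic_i .$$
Since $D_x^2\vartheta=\vartheta+O(D_t^{-2})$, the series $M$ agrees up to $O(D_t^{n-2})$ with the part of $L$ of degree at most 1 in $D_x$. In particular $c_0=\alpha_n$ and $c_1=\beta_{n-1}$.

Take the terms of weight $n+3$ in (4) and set $k=\pm\omega$. This gives
$$(D_t\mp D_x)a_\pm=0 . \tag{10}$$

For our pair of modes, $\ell_0(k,\omega)=4k_1k_2k^2$, with $\omega_1=(\omega+k)/2$ and $\omega_2=(\omega-k)/2$. Expanding Lemma 4 modulo $k^2$ gives, for $n\ge1$,
$$c_0=2^{1-n}(c_0+c_2),\qquad c_1=n2^{1-n}(c_1+c_3).$$
If $n\ge2$, then $c_0=c_1=0$ by (9), and so $L_n=0$.

For $n=1$ we get $c_2=c_3=0$. Then (10) reads $c_{0,t}=c_{1,x}$ and $c_{0,x}=c_{1,t}$. By (9), $c_{0,x}=0$. Thus $c_{1,xx}=0$ and $4c_{1,x}=c_{1,xxx}=0$, so $c_0$ and $c_1$ are constants.

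After subtracting $c_0z_t+c_1z_x$, we may assume that $\psi$ has weight at most 0. From now on $c_i,a_\pm$ refer to $n=0$. Then $\beta_0=0$, so $c_0=\alpha_0$ satisfies $c_{0,x}=0$. Lemma 4 gives
$$V'(a_++a_--c_0)+V''\varphi=0,\qquad c_1=0 . \tag{11}$$
It remains to show that $\varphi=0$. Then $\psi_{xx}=\psi_{tt}=0$, which completes the proof.

**Step 3: $V''\neq0$.** Put $\delta_0a=\sigma(da)\vartheta$. By (10) and the invertibility of $D_t\mp D_x$, we have $\delta_0a_\pm=0$. So (11) shows that $\delta_0\varphi$ is a function times $\delta_0u$.

Since $\delta_0\varphi=D_x^2M\vartheta=c_0\vartheta+O(D_t^{-1})$, that function is $c_0$. Thus $D_x^2M\vartheta=D_x^2c_0\vartheta$. Put $\chi=V'\varphi$. Using (4) and $D_x^2\ell=\ell^*D_x^2$, we obtain
$$D_x^2\chi D_x^2\vartheta=D_x^2\ell M\vartheta=D_x^2\ell c_0\vartheta=D_x^2(2c_{0,t}D_t+c_{0,tt})(1-D_x^2)\vartheta=O(D_t^{-1}).$$
The part of order zero on the left is $(\chi_{xx}+\chi+2\chi_xD_x)\vartheta$. Hence $\chi=0$.

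**Step 4: $V''=0$.** Now $V'$ is a number, and (11) gives $a_++a_-=c_0\in\mathcal C$. With (10), this implies $D_ta_+\in\mathcal C$. So all coefficients of $L_0$ lie in $\mathcal C$.

Define $c_0'$ and $a_\pm'$ from the part $L_{-1}$ as in Step 2. By (9), $c_0'=\alpha_{-1}\in\mathcal C$.

The function $V$ enters $\ell$, $R_\pm$ and the action of $D_t$ on $\mathcal H$ only two or more weights below the top. So (5) shows first that the weight 0 part of $w(\psi)$ has coefficients in $\mathcal C$. Moreover, this part and $L_0$ contribute only coefficients in $\mathcal C$ to the next weight of (4) and (5).

The terms of weight 3 in (5) at $k=0$, and those of weight 2 in (4) at $k=\pm\omega$, therefore give
$$2(a_+'+a_-')-c_0'\in\mathcal C,\qquad 2(D_t\mp D_x)a_\pm'+V'\varphi\in\mathcal C .$$
The first relation gives $a_+'+a_-'\in\mathcal C$. Subtracting the other two gives $D_ta_+'\in\mathcal C$. Hence $a_+'\in\mathcal C$, and then $\varphi\in\mathcal C$.

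Lemma 5(a) now gives $\psi\in\mathcal C$, that is, $L=0$. Equation (4) yields $\varphi=0$. ∎

### 7.5 Proof of Theorem 3

We use a version of Marvan's characteristic element [17]. On any covering of (3), consider a form $\eta\in\Omega$ with $D_x\eta,D_t\eta\in\Omega_0$.

Integrating by parts in $t$, we can add to $\eta$ a unique element of $\Omega_0$ so that
$$D_t\eta=\Gamma\,dz,\qquad \Gamma=\sum_{i=0}^3\gamma_iD_x^i,\quad\gamma_i\in\mathcal A .$$
Call $\varphi=\gamma_3/h_1$ the *characteristic* of $\eta$. Write $D_x\eta=E\,dz$, where $E$ is a differential operator of degree at most 3 in $D_x$. Then $D_xD_t\eta=D_tD_x\eta$ becomes the operator identity
$$D_x\Gamma+\varphi\,\ell=D_tE . \tag{12}$$
Applying its adjoint to 1 gives $\ell^*\varphi=0$.

If $\varphi=0$, the highest power of $D_t$ in (12) shows that $E=0$, and then $\Gamma=0$. So $\varphi$ determines $E$ and $\Gamma$. Moreover, a form with zero characteristic lies in $\Omega_0+K$.

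From the fluxes $J_i$, the forms $dY_1,dY_2,dY_3$ have characteristics $-u_t,-u_x,-\varphi_3$.

**Part (a).** Let $I$ be a first integral on $\mathcal U$, and write $dI=\sum b_i\,dY_i+\eta_0$ with $\eta_0\in\Omega_0$. The equations $D_xdI=D_tdI=0$ show that the $b_i$ are first integrals. The characteristic of $dI$ is zero, while $u_t,u_x,\varphi_3$ are independent over constants. So all $b_i$ vanish. Then $D_t\eta_0=0$ gives $\eta_0=0$, and $I$ is a number.

**Non-critical scalings.** We claim that if $A\neq\frac12$, no form has characteristic $\varphi_3$.

Such a form can occur only in Case I, where (12) gives $D_x\eta=\varphi_3\,dz_t-\varphi_{3,t}\,dz$. Modulo total $x$-derivatives of two-forms,
$$du_t\wedge dz_t\equiv0,\qquad du_{tt}\wedge dz\equiv(du_{xx}+V\,du)\wedge du\equiv0,$$
$$x\,du_x\wedge dz_t\equiv(x\,du_{xt}+3\,du_t)\wedge dz,\qquad du\wedge dz_t\equiv-du_t\wedge dz .$$
Consequently $D_x\,d\eta\equiv(1-2A)\,du_t\wedge dz$. So $du_t\wedge dz$ would be a total $x$-derivative.

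Evaluate two-forms on the pair of modes $\theta_+,\theta_-$. The values have Laurent polynomial components in $k_1,k_2$. The principal symbol of a total $x$-derivative is divisible by $k_1+k_2$. The principal symbol of $du_t\wedge dz$ is $k_1^4+k_2^4$, which is not. This proves the claim.

**Part (b).** Regard a covering of $\mathcal U$ as a covering (2) of equation (3). Adjoin an invertible matrix $P$ by the compatible system
$$P_x=-PX_y,\qquad P_t=-PT_y .$$
Each component $\eta$ of $P\,dy$ has $D_x\eta,D_t\eta\in\Omega_0$.

By Theorem 1, the characteristic of $\eta$ is a constant combination of $u_t,u_x$ and possibly $\varphi_3$. Outside the critical case, $\varphi_3$ does not occur. Otherwise a constant combination of $\eta,dY_1,dY_2$ would have characteristic $\varphi_3$, against the claim. Hence
$$\eta\in\Omega_0+\langle dY_i\rangle+K .$$
Since $P$ is invertible, each $\sigma(dy^a)$ is a linear combination of the $\sigma(dY_i)$ and of $\sigma(\Omega_0)$. These symbols do not involve $P$, so we may freeze $P$ in the coefficients. On the original covering we obtain
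$$\Omega=\big(\Omega_0+\langle dY_i\rangle\big)+K .$$
The sum is direct, because $\sigma$ is injective on the forms of $\mathcal U$ by part (a) and Lemma 2. By Lemma 2 again, $K$ is spanned by differentials of first integrals. These first integrals and the coordinates of $\mathcal U$ therefore form a coordinate system on the covering, which proves (b).

The last assertion of the theorem follows by adjoining the potentials of $\mathcal U$ to the given system (2). ∎
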